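# Well-posedness of non-densely defined piecewise-smooth systems in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider piecewise-smooth (PWS) systems in Banach spaces that depend on a parameter, which equals $\pm1$ on the two sides of a switching manifold and is unknown on the manifold itself. Szalai's continuation theorem states that trajectories of a linearized model pass uniquely through transversal switching points if the normal discontinuity gap is positive. We remove the linearization and the transversality, allow several switching manifolds, and prove the converse. If the system without switching depends smoothly on its initial state and on a continuous parameter history, then the gap always exists, and the PWS system is well posed exactly when certain principal minors of the gap have the same sign. Some regularity assumption is unavoidable: a linear system with positive gap and Hölder continuous kernel can have two smooth trajectories from one state. When the parameter acts through an integral of order $\alpha>0$ and the gap is non-zero, solutions are always unique exactly when the gap is positive and $\alpha\le1$. Finally, we prove that the damped nonlinear bowed string has a unique global solution, with a continuous friction force.

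## 1 Introduction

A PWS model is predictive only if it determines what happens on its switching manifold. In finite dimensions this usually requires a closure, such as Filippov's [5], and solutions may still branch at tangencies. Continuum models can behave better. The velocity of a string responds instantly to a change in a point force, so the condition of sticking is already an equation for that force [12, 20].

Szalai [21] developed this observation for systems with a non-dense domain and called the size of the instantaneous response the *normal discontinuity gap* $d^\pm$. The main result, in Section 4.3 of [21], concerns the model linearized about an attracting invariant manifold. It asserts unique continuation through the boundary of the sticking region under three conditions:

1. $d^\pm>0$;
2. the free response of the switching function is continuously differentiable;
3. the trajectory is transversal to the boundary.

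Tangencies, the nonlinear system and the accuracy of the reduced order model are left open there.

For linear systems the problem is closely related to convolution complementarity problems [18]. Stewart [16] proved uniqueness for index one, and Stewart and Wendt [19] for index between zero and one. Stewart [17] showed that it fails between one and two. Linear relay systems in finite dimensions are treated in [11]. In control theory the gap appears as a feedthrough or an instantaneous gain [22]. Recent sufficient conditions for well-posedness cover finite dimensional Lur'e systems with feedthrough [8] and passive linear systems in Hilbert space under single-valued monotone feedback [10].

In this paper we give a necessary and sufficient condition for nonlinear systems, theorem 4.3. For one switching manifold it says that the system is well posed on the boundary of the sticking region if and only if the gap is positive. Conditions 2 and 3 and the invariant manifold are not needed. Instead we assume that the system without switching depends smoothly on its data. The proof combines two known ideas: operators that are atomic at zero, from the theory of neutral equations [9], and Robinson's strong regularity [13]. We show that the atomic structure follows from time invariance and need not be assumed.

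It is natural to hope that a positive gap suffices under the standing assumptions of [21] alone. Theorem 4.8 disproves this. Theorem 4.9 treats responses of every positive order and extends the scalar case of the results in [16, 17, 19] to nonlinear systems. Theorem 5.1 proves global well-posedness of the nonlinear bowed string, the main example of [21]. The closest results known to us concern a linear string with dry friction at a point [4] and damped Kirchhoff equations without friction [7].

The paper is arranged as follows. Section 2 shows the mechanism on a linear string, and section 3 collects what we need about static switching problems. Section 4 contains the general theory, with the longer proofs in the appendices. Section 5 treats the nonlinear string.

## 2 Unique continuation through an example

Let $\operatorname{Sign}h=\{h/|h|\}$ for $h\ne0$ and $\operatorname{Sign}0=[-1,1]$. Let $\operatorname{sat}$ be the projection onto $[-1,1]$. Both act on vectors componentwise.

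Consider a linear string with unit wave speed and a force $F$ at $\xi^\star$. Until the first reflection returns, d'Alembert's formula gives $\dot u(\xi^\star,t)=f(t)+F(t)/2$, where $f$ is fixed by the initial data. Let $h=v_0-\dot u(\xi^\star,t)$ be the velocity of the bow relative to the string. Take the friction law $F=\lambda-\rho h$, $\lambda\in\operatorname{Sign}h$, which falls with slope $\rho\neq2$. With $\eta=2(v_0-f)$ we get

$$h=d\,(\eta-\lambda),\qquad d=\frac1{2-\rho}.$$

If $d>0$, then $\lambda=\operatorname{sat}\eta$. Nothing has been differentiated, so it does not matter how $\eta$ touches or crosses $\pm1$. If $d<0$ and $|\eta|<1$, then $\lambda=-1$, $\lambda=\eta$ and $\lambda=1$ are all admissible. This is Friedlander's ambiguity [6, 12].

In a nonlinear system $\eta$ depends on the history of $\lambda$. We will show that this dependence is weak over short times, so that the static problem still decides the outcome.

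## 3 Finite dimensional switching problems

Fix $\lambda^0,h^0\in\mathbb R^m$ with $\lambda^0\in\operatorname{Sign}h^0$. Split the indices into

$$I=\{i:|\lambda^0_i|<1\},\qquad B=\{i:|\lambda_i^0|=1,\ h_i^0=0\},\qquad O=\{i:h^0_i\ne0\},$$

and write $s_j=\lambda_j^0$ for $j\in B$. Let $\mathcal C$ be the cone of pairs $(v,e)\in\mathbb R^m\times\mathbb R^m$ such that

$$v_O=0,\qquad e_I=0,\qquad s_jv_j\le0\le s_je_j\ \text{ and }\ v_je_j=0\quad(j\in B).$$

For small $(v,e)$ we have $\lambda^0+v\in\operatorname{Sign}(h^0+e)$ if and only if $(v,e)\in\mathcal C$.

**Definition 3.1.** A matrix $d\in\mathbb R^{m\times m}$ is *coherent* at $(\lambda^0,h^0)$ if the minors

$$\det d_{SS},\qquad I\subseteq S\subseteq I\cup B,\tag{3.1}$$

are non-zero and have the same sign. The empty minor is $1$.

This is Robinson's condition [13]. A matrix is coherent at every point exactly when it is a *P-matrix*, that is, when all its principal minors are positive. We use the following facts [2, Section 3.3]. A matrix $M$ is a P-matrix if and only if no $v\neq0$ has $v_j(Mv)_j\le0$ for all $j$. In that case the problem $a\ge0$, $q+Ma\ge0$, $a\cdot(q+Ma)=0$ has exactly one solution for each $q$. The solution is continuous and piecewise linear in $q$, hence Lipschitz.

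**Lemma 3.2.**

1. If $d$ is coherent, then for every $\eta$ there is exactly one $v=\Psi(\eta)$ with $(v,\eta-Dv)\in\mathcal C$, where $D=d$. The map $\Psi$ is Lipschitz.
2. If $d$ is not coherent, there are $(v^1,e^1),(v^2,e^2)\in\mathcal C$ with $v^1\ne v^2$ and $e^1+dv^1=e^2+dv^2$.
3. Suppose that the minors (3.1) of $S_1$ and $S_2=S_1\cup\{j\}$ have opposite signs. Then these pairs can be chosen so that $v^\ell$ is supported on $S_\ell$, $e^\ell$ vanishes on $S_\ell$, and $(v_i^\ell,e_i^\ell)\neq(0,0)$ for all $i\in B$.

*Proof.* For part 1, eliminate $v_I$ using $e_I=0$ and put $a_j=-s_jv_j$. This gives a complementarity problem whose matrix is the Schur complement of $d_{II}$, conjugated by $\operatorname{diag}(s)$. Its principal minors are $\det d_{SS}/\det d_{II}>0$.

In part 2, either $d_{II}$ is singular or the Schur complement is not a P-matrix. In both cases there is $v\ne0$ with $v_O=0$, $(dv)_I=0$ and $v_j(dv)_j\le0$ on $B$. Write $x_\pm=\max(\pm x,0)$. On $B$ set $v^1_j=-s_j(s_jv_j)_-$ and $e_j^1=s_j(s_j(dv)_j)_-$, and set the other components to zero. Then take $v^2=v^1-v$ and $e^2=e^1+dv$.

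For part 3, let $v$ be supported on $S_2$, with $v_j=-s_j$ and $(dv)_{S_1}=0$. Then $(dv)_j=s_j\varrho$, where $\varrho=-\det d_{S_2S_2}/\det d_{S_1S_1}>0$. Set $v_i^1=-Ms_i$ on $S_1\cap B$, $e_j^1=s_j\varrho$ and $e_i^1=Ms_i$ on $B\setminus S_2$, with all other components zero. Take $v^2=v^1+v$, $e^2=e^1-dv$ and $M>0$ large. ∎

## 4 Unique continuation

### 4.1 The assumptions and the gap

Let $Y$ be a Banach space and let $\mathcal P\subset Y\times\mathbb R^m$ be open. A point $p\in\mathcal P$ consists of a state and the current parameter value $\lambda_p$. We use the maximum norm on $\mathbb R^m$ and write

$$E_T=\{\sigma\in C([0,T],\mathbb R^m):\sigma(0)=0\},\qquad\|\sigma\|_t=\max_{[0,t]}|\sigma|.$$

Both assumptions concern the system with a prescribed parameter.

**(H1) Trajectories.** For each $p$ and each continuous $\sigma$ with $\sigma(0)=0$ there is a continuous trajectory $\varphi(t,p,\sigma)\in\mathcal P$, defined on a maximal interval. It starts at $p$ and has parameter $\lambda_p+\sigma(t)$. Its value at $t$ depends only on $p$ and $\sigma|_{[0,t]}$, and

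$$\varphi(s+t,p,\sigma)=\varphi\big(t,\varphi(s,p,\sigma),\sigma(s+\cdot)-\sigma(s)\big).$$

**(H2) Smoothness.** For each $p_0$ there is $T>0$ such that $(p,\sigma)\mapsto\varphi(\cdot,p,\sigma)$ is $C^1$ from a neighborhood of $(p_0,0)$ in $\mathcal P\times E_T$ to $C([0,T],Y\times\mathbb R^m)$. The switching function $h:\mathcal P\to\mathbb R^m$ is $C^1$.

We write $H(p,\sigma)(t)=h(\varphi(t,p,\sigma))$.

**Lemma 4.1.** Assume (H1) and (H2). For each $p_0$ there is a unique matrix $d(p_0)$ with the following property. For every $\varepsilon>0$ there are $r,\delta>0$ and a neighborhood $V$ of $p_0$ such that

$$\big|H(p,\sigma)(t)-H(p,\tilde\sigma)(t)+d(p_0)(\sigma-\tilde\sigma)(t)\big|\le\varepsilon\|\sigma-\tilde\sigma\|_t\tag{4.1}$$

whenever $p\in V$, $t\le\delta$ and $\|\sigma\|_t,\|\tilde\sigma\|_t\le r$.

*Proof.* See appendix A. ∎

We call $d(p)$ the *gap*. Taking $\sigma_v(t)=tv$ in (4.1) gives

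$$d(p)v=-\lim_{t\downarrow0}\frac{H(p,\sigma_v)(t)-H(p,0)(t)}t.\tag{4.2}$$

So $-d$ is the coefficient of $\dot\lambda$ in the right derivative of $h$, which is how $d^\pm$ arises in [21].

### 4.2 The condition for well-posedness

The PWS system is

$$\lambda(t)=\lambda_p+\sigma(t)\in\operatorname{Sign}\big(H(p,\sigma)(t)+g(t)\big).\tag{4.3}$$

Here $g$ is a given continuous function, such as the speed of a bow. As in [21], solutions are required to be continuous. A datum $(p,g)$ is *consistent* if (4.3) holds at $t=0$.

**Definition 4.2.** System (4.3) is *well posed* at a consistent datum $(p_0,g_0)$ if there are $\delta,C>0$ and a neighborhood of the datum in $\mathcal P\times C([0,\delta],\mathbb R^m)$ with these properties. Each consistent datum in the neighborhood has a solution on $[0,\delta]$. Every solution on a shorter interval is its restriction. The trajectories of any two such data satisfy

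$$\|\varphi-\tilde\varphi\|_t\le C\big(\|p-\tilde p\|+\|g-\tilde g\|_t\big),\qquad t\le\delta.\tag{4.4}$$

**Theorem 4.3.** Assume (H1) and (H2). Let $(p_0,g_0)$ be consistent, and put $\lambda^0=\lambda_{p_0}$ and $h^0=h(p_0)+g_0(0)$.

1. System (4.3) is well posed at $(p_0,g_0)$ if and only if $d(p_0)$ is coherent at $(\lambda^0,h^0)$.
2. Suppose that two of the minors (3.1), with index sets differing by one element, have opposite signs. Then for some continuous $g$ with $g(0)=g_0(0)$, two solutions start at $p_0$ and differ for all small $t>0$.

*Proof.* See appendix A. ∎

**Remark 4.4.** Let $m=1$. At a point with $\lambda^0=\pm1$ and $h^0=0$ the system is well posed if and only if $d>0$. This includes tangencies of finite or infinite order and accumulations of switching times. If $d<0$, the proof produces branching at a transversal point. Inside the sticking region the condition is $d\ne0$.

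**Corollary 4.5.** Suppose that $(p_0,g_0)$ has a solution on $[0,T]$ along which the gap is coherent. Then every sufficiently close consistent datum has exactly one solution on $[0,T]$, and (4.4) holds on $[0,T]$. If $d(p)$ is a P-matrix for all $p$, then every consistent datum has a unique maximal solution.

*Proof.* Extend $g_0$ by a constant. The data $(\varphi(s),g_0(s+\cdot))$, $0\le s\le T$, form a compact set. Hence $\delta$, $C$ and the radius of the neighborhood in definition 4.2 can be chosen independently of $s$. Apply theorem 4.3 at $s=0,\delta,2\delta,\dots$ The last statement follows from local existence and uniqueness. ∎

**Remark 4.6.** The corollary bounds the error of any reduced order model. Suppose that the model produces continuous functions $\tilde h$ and $\tilde\lambda\in\operatorname{Sign}(\tilde h+g_0)$, with $\tilde\lambda(0)=\lambda_{p_0}$. Let

$$e=\tilde h-H(p_0,\tilde\lambda-\lambda_{p_0})$$

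be its error for this prescribed parameter, assumed to be defined on $[0,T]$. Then $\tilde\lambda$ solves the full system with $g_0+e$ in place of $g_0$. So $\|\tilde\lambda-\lambda\|_T\le C\|e\|_T$ if $e$ is small, however many switches occur.

### 4.3 Semilinear systems with a non-dense domain

In the coordinates $x=W(y,\lambda)+z$ of [21], a semilinear system without linearization reads

$$\dot y=f(y,\lambda),\qquad\dot z=Az+N(y,z,\lambda)-D_2W(y,\lambda)\dot\lambda.\tag{4.5}$$

The switching function is $h(W(y,\lambda)+z)$, and $y\in\mathbb R^n$. Let $A$ be a Hille–Yosida operator on $X$, and let $U(t)$ be its semigroup on $Z=\overline{\mathcal D(A)}$. By [3], for $z_0\in Z$ and $F\in C([0,1],X)$ the equation $\dot z=Az+F$ has a unique integral solution $U(\cdot)z_0+\mathcal SF\in C([0,1],Z)$, and $\|\mathcal SF\|_t\le M\int_0^t\|F\|$.

**Proposition 4.7.** Let $f$, $h$ and $N:\mathbb R^n\times Z\times\mathbb R^m\to X$ be $C^1$. Let $W$ be $C^2$ with values in a Banach space $X_1$, continuously embedded in $X$, such that

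$$\|\mathcal S\dot w\|_1\le C\max_{[0,1]}\|w\|_{X_1}\quad\text{for all }w\in C^1([0,1],X_1)\text{ with }w(0)=0.\tag{4.6}$$

Then (4.5) satisfies (H1) and (H2) on $\mathbb R^n\times Z\times\mathbb R^m$. Its gap is

$$d\,v=\lim_{t\downarrow0}Dh(x)\cdot\big(t^{-1}(\mathcal Sb)(t)-b\big),\qquad b=D_2W(y,\lambda)v.$$

*Proof.* By (4.6), the map $w\mapsto\mathcal S\dot w$ extends to a bounded causal operator $\mathcal K$ on continuous functions that vanish at $0$. For smooth $\lambda$ we have $D_2W\dot\lambda=\frac{\mathrm d}{\mathrm dt}W-D_1Wf$. So the equation for $z$ is

$$z=U(\cdot)z_0+\mathcal S[N+D_1Wf]-\mathcal K[W(y,\lambda)-W(y_0,\lambda_0)].$$

This makes sense for continuous $\lambda$ and defines the trajectories. The function $y$ is $C^1$ in $(y_0,\lambda)$. The right side is therefore $C^1$ in $z$ and in the data, and it is a local contraction in $z$ for small $T$. This gives (H2). The identity

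$$(\mathcal Kw)(s+t)=U(t)(\mathcal Kw)(s)+\mathcal K[w(s+\cdot)-w(s)](t)$$

holds for smooth $w$, and by density for all $w$. Together with uniqueness it gives (H1).

Replacing $\sigma=0$ by $\sigma_v$ changes $y$ by $O(t^2)$, $W$ by $tb+o(t)$ and $z$ by $-(\mathcal Sb)(t)+o(t)$. Now apply (4.2). ∎

The formula for $d$ is the time average of the expression that defines $d^\pm$ in [21], so the two agree whenever $d^\pm$ exists. Condition (4.6) says that a uniformly small change of the parameter has a small effect on the state. A remark in [21] anticipates a nonlinear result of this kind.

### 4.4 A positive gap alone is not sufficient

Assumption (H2) does not follow from the assumptions (A1)–(A5) of [21], which ask only for a bounded and continuous convolution kernel. We now show that those assumptions are too weak.

Let $C_*=\{\phi\in C[0,1]:\phi(1)=0\}$ and $X=\mathbb R\times C[0,1]\times C_*$. Let $A=\operatorname{diag}(0,\partial_\xi^2,\partial_\xi)$, where the second entry has Dirichlet conditions and the third generates the left shift. For $r\in C_*$ with $r(0)=0$, set

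$$W(y,\lambda)=\big(y,(1-\lambda)\mathbf 1,\lambda r\big),\qquad\dot x=A(x-W(0,\lambda)),\qquad h(x)=x_2(0)+x_3(0).$$

This system is linear and autonomous, and $f=0$. The motion normal to the range of $W$ decays exponentially. The kernel $(0,-e^{t\partial_\xi^2}\mathbf 1,r(t+\cdot))$ is bounded, continuous for $t>0$ and exponentially decaying. So (A1)–(A5) of [21] hold, and $d^\pm=1$.

Start with $\lambda(0)=1$ and $z(0)=(0,0,g)$. Then

$$h(t)=g(t)-\int_0^tk(t-\tau)\dot\lambda(\tau)\,\mathrm d\tau,\qquad\lambda\in\operatorname{Sign}h,\qquad k=1+r.\tag{4.7}$$

If $k$ has bounded variation near $0$, integration by parts gives (4.1) with $d=1$, and the contraction argument of appendix A applies.

**Theorem 4.8.**

1. For every $\gamma<1$ there are $k\in C^\gamma$ with $k(0)=1$ and $g\in C^\infty$ such that (4.7) has two $C^\infty$ solutions that differ in every neighborhood of $t=0$.
2. Suppose that $k$ is continuous, with $k(0)=1$, and has unbounded variation on every $[0,\delta]$. Then for some $g\in C^1$ with $g(0)=0>\dot g(0)$, equation (4.7) has no $C^1$ solution on any $[0,\delta]$.

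*Proof.* See appendix B. ∎

By part 1, transversality cannot simply be deleted from the theorem of [21]. By part 2, even the transversal statement needs bounded variation to produce a continuously differentiable $\lambda$. The proof in [21] uses such regularity when it differentiates the kernel.

### 4.5 Responses of positive order

If the response to $\lambda$ is not instantaneous, the gap above vanishes and $\lambda$ may have to jump. The system is then often a smooth function of an integral

$$J^\alpha\lambda(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}\lambda(\tau)\,\mathrm d\tau.$$

We keep (H1) and (H2) with $m=1$, but let this integral drive the last coordinate of $p$:

$$\sigma=\sigma_0+J^\alpha\lambda,\qquad\lambda(t)\in\operatorname{Sign}\big(H(p,\sigma)(t)+g(t)\big)\quad\text{almost everywhere.}\tag{4.8}$$

Now $\lambda$ is only measurable, and $\sigma_0\in E_T$ accounts for the past.

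One example is $x(t)=x_0+\int_0^tF(x)\,\mathrm d\tau+bJ^\alpha\lambda$ in a Banach space, with $F\in C^1$. Another is Filippov's system $\dot x=F(x)+b(x)\lambda$ with smooth $F$ and $b$. It has $\alpha=1$, and (H2) follows by changing variables along the flow of $b$, as in [14]. In both examples $d=-Dh\cdot b$.

**Theorem 4.9.** Assume (H1), (H2), $\alpha>0$ and $d=d(p)\ne0$.

1. If $d>0$ and $\alpha\le1$, there is $\delta>0$ such that (4.8) has exactly one solution on $[0,\delta]$ for every continuous $g$. Moreover, $\|\sigma-\tilde\sigma\|_\delta\le2\|g-\tilde g\|_\delta/d$.
2. If $d<0$ or $\alpha>1$, then for some continuous $g$ there are two solutions that differ in every neighborhood of $t=0$.

*Proof.* See appendix C. ∎

## 5 A bowed nonlinear string model

The string of [21] has fixed ends and satisfies

$$\ddot u+2\beta\mathfrak D\dot u+\theta\,\mathfrak D^2u=\mu\lambda\,\delta_{\xi^\star},\qquad\theta=1+\frac\Gamma2\int_0^1u'^2\,\mathrm d\xi,\qquad\lambda\in\operatorname{Sign}(v_0-V).\tag{5.1}$$

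Here $\mathfrak D=(-\partial_\xi^2)^{1/2}$, and $V=\frac{\mathrm d}{\mathrm dt}u(\xi^\star,t)$ is the contact velocity. We take $0<\beta<1$, $\Gamma\ge0$, $\mu>0$, $0<\xi^\star<1$ and a continuous bow speed $v_0(t)$. The equation is quasilinear, so proposition 4.7 does not apply. We isolate the gap directly, without linearizing.

Write $u=\sum a_n\sqrt2\sin n\pi\xi$, $\omega_n=n\pi$, $\phi_n=\sqrt2\sin n\pi\xi^\star$ and $X_n=(\omega_na_n,\dot a_n)$. Then

$$\dot X_n=\omega_nM(\theta)X_n+F_ne_2,\qquad M(\theta)=\begin{pmatrix}0&1\\-\theta&-2\beta\end{pmatrix},\tag{5.2}$$

with $F_n=\mu\phi_n\lambda$ and $\theta=1+\frac\Gamma2\sum X_{n1}^2$.

The initial displacement is a multiple $\gamma$ of the static shape under a unit point force, plus a function in $H^2\cap H^1_0$. The initial velocity lies in $H_0^1$. Equivalently,

$$X_n(0)=\gamma\phi_n\omega_n^{-1}e_1+z_n,\qquad|\gamma|+\Big(\sum\omega_n^2|z_n|^2\Big)^{1/2}<\infty,\tag{5.3}$$

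and we use the last expression as the norm of the data.

A solution consists of a measurable $\lambda$ and a function $u\in C([0,T],H_0^1)$ that satisfy (5.2), and the friction law almost everywhere. Put $\|X\|_t=\sup_n\omega_n\max_{[0,t]}|X_n|$.

**Theorem 5.1.** For all data (5.3), equation (5.1) has exactly one solution on $[0,\infty)$. The friction force and the contact velocity have continuous representatives. For each $T$, the map from the data and $v_0\in C[0,T]$ to $(\lambda,X)$ is Lipschitz on bounded sets, in the norm $\|\lambda\|_T+\|X\|_T$.

*Proof.* This follows from lemmas 5.2–5.6. ∎

### 5.1 Linear estimates

For an absolutely continuous $\bar\theta$ with values in $[1,\Theta]$, put

$$E_n=(X_{n2}+\beta X_{n1})^2+(\bar\theta+\beta^2)X_{n1}^2.$$

This is comparable to $|X_n|^2$. Equation (5.2) gives

$$\dot E_n=-2\beta\omega_n(X_{n2}^2+\theta X_{n1}^2)-2\omega_n(\theta-\bar\theta)X_{n1}X_{n2}+\dot{\bar\theta}X_{n1}^2+2F_n(X_{n2}+\beta X_{n1}).\tag{5.4}$$

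**Lemma 5.2.** Let $\theta:[0,T]\to[1,\Theta]$ be a given continuous function. Solutions of (5.2) satisfy

$$\|X\|_t\le C\big(\|X\|_0+\sup_n\|F_n\|_{L^\infty(0,t)}\big),\tag{5.5}$$

where $C$ depends only on $\beta$, $T$, $\Theta$ and the modulus of continuity of $\theta$. Any two families with $\dot X_{n1}=\omega_nX_{n2}$ satisfy

$$\Big\|\sum X_{n1}\tilde X_{n1}\Big\|_{C^{3/4}[0,t]}\le C\|X\|_t\|\tilde X\|_t.\tag{5.6}$$

*Proof.* Divide $[0,T]$ into intervals on which $\theta$ varies by at most $\beta$. On each, take $\bar\theta$ to be a constant value of $\theta$. For $F_n=0$, (5.4) gives $\dot E_n\le-\beta\omega_n|X_n|^2$. So the propagator is bounded by $Ce^{-c\omega_n(t-\tau)}$, and (5.5) follows.

For (5.6), use $|X_{n1}|\le\|X\|_t/\omega_n$ and

$$|X_{n1}(s)-X_{n1}(\tau)|\le2\|X\|_t\min(|s-\tau|,\omega_n^{-1})\le2\|X\|_t|s-\tau|^{3/4}\omega_n^{-1/4}.\qquad∎$$

In particular, every solution of (5.1) has $\|X\|_T<\infty$ and $\theta\in C^{3/4}$.

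### 5.2 The gap

Let $\nu=\sqrt{\theta-\beta^2}$ and $G(s,\theta)=e^{-\beta s}\sin(\nu s)/\nu$. Then $(e^{sM(\theta)})_{22}=G'(s,\theta)$, where the prime denotes $\partial_s$. The matrix $e^{sM(\theta)}$ and its derivative in $\theta$ are $O(e^{-\beta s/2})$, uniformly for $\theta\in[1,\Theta]$.

**Lemma 5.3.** Let $\theta\in C^{1/2}([0,T],[1,\Theta])$ and $|\lambda|\le1$ be given, and let $X$ solve (5.2) and (5.3) with $F_n=\mu\phi_n\lambda$. Then $V_N=\sum_{n\le N}\phi_nX_{n2}$ converges boundedly almost everywhere to

$$V=d(\theta)\lambda+Q,\qquad d(\theta)=\frac{\mu\arctan(\nu/\beta)}{\pi\nu}>0.$$

The function $Q$ is continuous. With $\theta_t=\theta(t)$ and a smooth function $R$, it is

$$\begin{aligned}Q(t)={}&-\frac{\gamma\theta_td(\theta_t)}\mu+\sum_n\phi_n\big(e^{t\omega_nM(\theta_t)}z_n\big)_2+\int_0^tR(t-\tau,\theta_t)\big(\mu\lambda(\tau)-\gamma\theta_t\big)\,\mathrm d\tau\\&+\int_0^t\sum_n\phi_nG'(\omega_n(t-\tau),\theta_t)\,(\theta_t-\theta(\tau))\,\omega_nX_{n1}(\tau)\,\mathrm d\tau.\end{aligned}\tag{5.7}$$

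*Proof.* Fix $t$ and freeze the coefficient at $\theta_t$. Variation of constants for $X_n-\gamma\phi_n\omega_n^{-1}e_1$ gives

$$X_{n2}(t)=\big(e^{t\omega_nM(\theta_t)}z_n\big)_2+\int_0^tG'(\omega_n(t-\tau),\theta_t)\Big[\phi_n(\mu\lambda(\tau)-\gamma\theta_t)+(\theta_t-\theta(\tau))\omega_nX_{n1}(\tau)\Big]\mathrm d\tau.$$

We have $\sum|z_n|<\infty$ and $\sum_n|G'(\omega_nr,\theta)|\le C/r$. So the two series in (5.7) converge absolutely, and the last integrand is $O((t-\tau)^{-1/2})$.

It remains to sum $\phi_n^2G'$. Put $\zeta=\beta-i\nu$ and $x=\pi\zeta r$. Then $G'(\omega_nr,\theta)=-\nu^{-1}\operatorname{Im}(\zeta e^{-nx})$ and $\phi_n^2=1-\cos2\pi n\xi^\star$. The resulting geometric sums have denominators $e^x-1$ and $e^{x\pm2\pi i\xi^\star}-1$. The last two never vanish for $r\ge0$, and $(e^x-1)^{-1}-x^{-1}$ is smooth there. Since $\zeta/x=1/(\pi r)$ is real,

$$\sum_{n\le N}\phi_n^2G'(\omega_nr,\theta)=\frac{G(\omega_Nr,\theta)}{\pi r}+R_N(r,\theta).$$

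The functions $R_N$ are uniformly bounded on $[0,T]\times[1,\Theta]$. For $r>0$ they converge to a function $R$ that is smooth on this closed set.

The first term is an approximate identity with an exponentially decaying majorant and mass

$$\int_0^\infty\frac{G(s,\theta)}{\pi s}\,\mathrm ds=\frac{d(\theta)}\mu.$$

This proves bounded convergence at every Lebesgue point of $\lambda$. The series $\sum\phi_na_n$ converges uniformly to $u(\xi^\star,\cdot)$, so the limit is $V$. Dominated convergence shows that $Q$ is continuous. ∎

The friction law is therefore equivalent to

$$\lambda=\operatorname{sat}\frac{v_0-Q}{d(\theta)},\tag{5.8}$$

so $\lambda$ and $V$ are continuous. For $\Gamma=0$ the gap is the one computed in [21]. For $\Gamma>0$ the formula there, derived from the linearized model, has a state-dependent factor in place of $\mu$.

### 5.3 A global bound

Energy alone does not bound $\|X\|_T$, because a rapidly varying tension could amplify high modes. We exclude this by giving each mode its own approximation of the tension, following the idea of approximated energies in [1].

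**Lemma 5.4.** A solution on $[0,T']$, $T'\le T$, satisfies $\|X\|_{T'}\le C$. The constant depends only on the parameters, $T$, $\|v_0\|_T$ and the norm of the data.

*Proof.* Put $P_N=\sum_{n\le N}X_{n1}^2$ and $\theta_N=1+\frac\Gamma2P_N$. Then

$$\frac{\mathrm d}{\mathrm dt}\Big[\frac12\sum_{n\le N}|X_n|^2+\frac\Gamma8P_N^2\Big]+2\beta\sum_{n\le N}\omega_nX_{n2}^2=\mu\lambda V_N-\frac12(\theta-\theta_N)\dot P_N.$$

Since $\|X\|_{T'}$ is finite, the last term is $O(N^{-1}\log N)$. The friction law gives $\lambda V\le|v_0|$. Integrating and letting $N\to\infty$ by lemma 5.3, we obtain

$$\sup_t\sum|X_n|^2+\sum q_n\le C,\qquad q_n=\int_0^{T'}\omega_nX_{n2}^2\,\mathrm dt.$$

In particular $\theta$ is bounded. Next,

$$\frac{\mathrm d}{\mathrm dt}\big(X_{n1}X_{n2}+\beta X_{n1}^2\big)=\omega_nX_{n2}^2-\theta\omega_nX_{n1}^2+\mu\phi_n\lambda X_{n1}.$$

Young's inequality gives

$$\int_0^{T'}\omega_nX_{n1}^2\,\mathrm dt\le C\big(q_n+|X_n(0)|^2+|X_n(T')|^2+\omega_n^{-1}\big).$$

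Divide by $\omega_n$ and sum over $n>N$. Also note that $\dot\theta_N^2\le C\omega_N\sum\omega_nX_{n2}^2$ by the Cauchy–Schwarz inequality. These two estimates show that

$$\psi_N=\omega_N(\theta-\theta_N)+\dot\theta_N^2/\omega_N\qquad\text{satisfies}\qquad\int_0^{T'}\psi_N\,\mathrm dt\le C$$

uniformly in $N$. For mode $n$, take $\bar\theta=\theta_n$ in (5.4). Young's inequality yields

$$\dot E_n\le(-c\omega_n+C\psi_n)E_n+C/\omega_n.$$

Since $E_n(0)\le C\omega_n^{-2}$, Gronwall's inequality gives $E_n\le C\omega_n^{-2}$. ∎

### 5.4 Existence and uniqueness

**Lemma 5.5.** Every datum (5.3) has a solution on $[0,T]$.

*Proof.* Suppose that a solution is known on $[0,s]$, where $s=0$ is allowed. Let $\mathcal B$ be the set of extensions $(\lambda,\theta)$ to $[0,s+\delta]$ such that $|\lambda|\le1$, $\theta\ge1$, and the $C^{1/2}$ seminorm of $\theta$ on $[s,s+\delta]$ is at most $1$. This set is convex. It is compact and metrizable for weak-* convergence of $\lambda$ and uniform convergence of $\theta$.

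For $(\lambda,\theta)\in\mathcal B$, solve (5.2) and form the new pair

$$\Big(\operatorname{sat}\frac{v_0-Q}{d(\theta)},\ 1+\frac\Gamma2\sum X_{n1}^2\Big).$$

It agrees with the known solution on $[0,s]$. Lemmas 5.2 and 5.4 give $\|X\|_{s+\delta}\le C$, independently of $s\le T$ and $\delta\le1$. By (5.6), the new tension has seminorm at most $C\delta^{1/4}$ on $[s,s+\delta]$. So $\mathcal B$ is mapped into itself for some $\delta$ independent of $s$.

Convergence in $\mathcal B$ implies uniform convergence of each $X_n$, hence of the new tension. It also implies bounded pointwise convergence of $Q$. The map is therefore continuous, and the Schauder–Tychonoff theorem gives a fixed point. Finitely many steps reach $T$. ∎

**Lemma 5.6.** Let $\epsilon$ be the distance between two sets of data, including $\|v_0-\tilde v_0\|_T$. Any corresponding solutions satisfy $\|\lambda-\tilde\lambda\|_T+\|X-\tilde X\|_T\le C\epsilon$, with $C$ uniform on bounded sets of data.

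*Proof.* Put $\ell(t)=\|\lambda-\tilde\lambda\|_t$, $x(t)=\|X-\tilde X\|_t$ and $\vartheta(t)=\|\theta-\tilde\theta\|_{C^{1/2}[0,t]}$. The difference $X-\tilde X$ solves (5.2) with

$$F_n=\mu\phi_n(\lambda-\tilde\lambda)-(\theta-\tilde\theta)\omega_n\tilde X_{n1}.$$

So (5.5) gives $x\le C(\epsilon+\ell+\vartheta)$. Comparing (5.7) term by term and using (5.8) gives

$$\ell(t)\le C\Big(\epsilon+\vartheta(t)+\int_0^t(t-\tau)^{-1/2}(\ell+x)(\tau)\,\mathrm d\tau\Big).$$

By (5.6), $\|\theta-\tilde\theta\|_{C^{3/4}[0,t]}\le Cx(t)$. Hence $\vartheta(s+\delta)\le Cx(s)+C\delta^{1/4}x(s+\delta)$. Together these estimates give, for $\delta\le1$,

$$(\ell+x)(s+\delta)\le C\big(\epsilon+(\ell+x)(s)\big)+C\delta^{1/4}(\ell+x)(s+\delta).$$

Also $(\ell+x)(0)\le C\epsilon$. Choose $C\delta^{1/4}\le1/2$ and iterate. ∎

## 6 Conclusion

For systems that depend smoothly on a prescribed parameter, well-posedness under switching is decided by one matrix, the gap. Tangencies play no role. Without regularity of the response, a positive gap guarantees neither uniqueness nor a differentiable continuation. For a scalar response of positive order with a non-zero gap, uniqueness holds exactly when the gap is positive and the order is at most one.

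Some cases are not settled here. At a degenerate gap, theorem 4.3 excludes Lipschitz dependence but does not decide uniqueness. Theorem 4.9 treats only one switching manifold. For quasilinear equations, including linearized models whose leading coefficients vary, (H2) or a substitute has to be verified separately. We have done this for the damped string, but the proof does not extend to $\beta=0$.

## Appendix A. Proofs of lemma 4.1 and theorem 4.3

*Proof of lemma 4.1.* By (H2), $H$ is $C^1$ near $(p_0,0)$ with values in $C([0,T],\mathbb R^m)$. By causality and the Riesz representation theorem,

$$\big(D_2H(p,\sigma)w\big)(t)=\int_{[0,t)}\mu_t^{p,\sigma}(\mathrm d\tau)\,w(t-\tau)$$

for a matrix-valued measure $\mu_t^{p,\sigma}$. Its operator norm is the largest row sum of the total variations of its entries. Write $\mu_t=\mu_t^{p_0,0}$. Given $\varepsilon>0$, continuity of the derivative provides $V$ and $r$ such that

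$$\|\mu_t^{p,\sigma}-\mu_t\|\le\varepsilon\qquad(p\in V,\ \|\sigma\|_T\le r,\ 0<t\le T).\tag{A.1}$$

Choose $s>0$ with $\varphi([0,s],p_0,0)\subset V$. Let $0<t<s$ and $p'=\varphi(s-t,p_0,0)$. If $w$ vanishes on $[0,s-t]$, then (H1) gives

$$H(p_0,w)(s)=H(p',w(s-t+\cdot))(t).$$

Differentiating at $w=0$ shows that $\mu_s|_{[0,t)}=\mu_t^{p',0}$. So by (A.1),

$$\big\|\mu_s|_{[0,t)}-\mu_t\big\|\le\varepsilon\qquad(0<t<s).\tag{A.2}$$

The atoms $d_t=-\mu_t(\{0\})$ therefore satisfy $|d_t-d_s|\le\varepsilon$. As $\varepsilon$ is arbitrary, they have a limit $d$ as $t\downarrow0$, and $|d-d_s|\le\varepsilon$.

For the fixed measure $\mu_s$ we have $\|\mu_s|_{(0,t)}\|\to0$. So (A.2) gives $\limsup_{t\downarrow0}\|\mu_t+d\delta_0\|\le2\varepsilon$, and hence this limit is zero.

By (A.1), $\|\mu_t^{p,\sigma}+d\delta_0\|\le2\varepsilon$ for small $t$. Integrating along the segment from $\tilde\sigma$ to $\sigma$ gives (4.1), with $2\varepsilon$ in place of $\varepsilon$. Formula (4.2) shows that $d$ is unique. ∎

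*Proof of theorem 4.3.* Write $d=d(p_0)$.

**Sufficiency.** Let $L$ be a Lipschitz constant of the map $\Psi$ in lemma 3.2, and apply lemma 4.1 with $\varepsilon\le1/(2L)$. For a consistent datum $(p,g)$ and $\sigma\in E_\delta$ with $\|\sigma\|_\delta\le r$, put

$$v=\lambda_p-\lambda^0+\sigma,\qquad e=H(p,\sigma)+g-h^0.$$

Decrease $r$, $\delta$ and the neighborhood of the datum so that $v$ and $e$ are uniformly small. Then (4.3) is equivalent to $(v(t),e(t))\in\mathcal C$ for all $t$, that is, to

$$\sigma=\mathcal T\sigma:=\Psi(e+dv)-(\lambda_p-\lambda^0).$$

Consistency gives $(\mathcal T\sigma)(0)=0$. By (4.1),

$$\|\mathcal T\sigma-\mathcal T\tilde\sigma\|_t\le\tfrac12\|\sigma-\tilde\sigma\|_t.$$

Furthermore,

$$\|\mathcal T0\|_\delta\le L\|H(p,0)+g-h(p)-g(0)\|_\delta.$$

Keeping $r$ fixed, decrease $\delta$ and the neighborhood until this is at most $r/4$. Then $\mathcal T$ has a unique fixed point in the ball of radius $r$, and its norm is at most $r/2$. The same is true on each shorter interval. Any continuous solution agrees with this fixed point for as long as its norm is at most $r$, so it never leaves the ball.

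For two data, $H$ is locally Lipschitz in $p$, so

$$\|\sigma-\tilde\sigma\|_t\le\tfrac12\|\sigma-\tilde\sigma\|_t+C\big(\|p-\tilde p\|+\|g-\tilde g\|_t\big).$$

Together with (H2) and causality, this gives (4.4).

**Necessity.** Suppose that $d$ is not coherent, and take the pairs from part 2 of lemma 3.2. For small $t$ put

$$\sigma^\ell(t)=tv^\ell,\qquad g^\ell(t)=h^0+te^\ell-H(p_0,\sigma^\ell)(t).$$

Then $\sigma^\ell$ solves (4.3) with the datum $(p_0,g^\ell)$. Since $g^\ell(0)=g_0(0)$, we can modify $g^\ell$ after a short time to make it as close to $g_0$ as we wish. By (4.2),

$$g^1(t)-g^2(t)=t\big(e^1+dv^1-e^2-dv^2\big)+o(t)=o(t).$$

But $\sigma^1-\sigma^2=t(v^1-v^2)$, which contradicts (4.4).

**Two solutions.** Take the pairs from part 3 of lemma 3.2. Put $\eta=e^1+dv^1=e^2+dv^2$ and $g(t)=h^0+t\eta-H(p_0,0)(t)$. Let $\mathcal R\sigma=H(p_0,\sigma)-H(p_0,0)+d\sigma$.

For $S=S_\ell$, look for $\sigma$ supported on $S$ with $(H(p_0,\sigma)+g)_S=0$. This equation reads

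$$\sigma_S=d_{SS}^{-1}(t\eta+\mathcal R\sigma)_S.$$

By (4.1), it is solved by contraction on a short interval, and $\|\sigma\|_t=O(t)$. Therefore $\mathcal R\sigma=o(t)$, and

$$\sigma=tv^\ell+o(t),\qquad H(p_0,\sigma)+g-h^0=te^\ell+o(t).$$

For each $i\in B$, one of these two $i$th components is identically zero. The other has a non-zero leading term of the sign required by $\mathcal C$. So $\sigma$ solves (4.3) for small $t$. The two solutions differ because $v^1\ne v^2$. ∎

## Appendix B. Proof of theorem 4.8

*Part 1.* We build a sequence of pulse trains accumulating at $t=0$. The kernel resonates with each train and thereby permits the next, larger one.

Choose a power of two $a\ge4$ with $(32a)^\gamma\le a$. For $j\ge j_0$, where $j_0$ is large, put

$$t_j=4^{-j},\qquad p_j=(32a)^{-j},\qquad N_j=(2a)^j,\qquad\ell_j=N_jp_j=16^{-j},\qquad b_j=2^{-j^2/4}.$$

Take $\psi,\tilde\psi\in C_c^\infty(0,1/6)$ with values in $[0,1]$, such that $\psi\not\equiv0$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. Take $\chi\in C_c^\infty(-2,2)$ with values in $[0,1]$ and $\chi=1$ on $[-1,1]$. The points $s_{jn}=t_j+np_j$, $0\le n<N_j$, are integer multiples of $p_j$. Define

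$$w_j(t)=b_j\sum_n\psi\Big(\frac{t-s_{jn}}{p_{j+1}}\Big),\qquad w=\sum_jw_j,$$

$$r(t)=-\sum_ja^{-j}\chi\Big(\frac{t-\frac34t_j}{\ell_j}\Big)\sin\frac{2\pi t}{p_{j+1}}.$$

The terms of $r$ have disjoint supports. Their $C^\gamma$ seminorms are $O(a^{-j}p_{j+1}^{-\gamma})=O(1)$, so $k=1+r\in C^\gamma$. Since $b_j$ decays faster than any power of $p_j$, the function $w$ is smooth and flat at $0$. So is $v=k*\dot w=w+r*\dot w$.

We claim that $v\le0$ on $U_j=\bigcup_n[s_{jn},s_{jn}+p_{j+1}/6]\subset[t_j,t_j+\ell_j]$. Fix $t\in U_j$. Only the trains $w_i$ with $i\ge j$ contribute to $v(t)$.

- If $i\ge j+2$ and $\tau\in\operatorname{supp}w_i$, then $t-\tau\in[\frac78t_j,2t_j]$, where $r$ vanishes.
- If $i=j$, the relevant lags lie in $[0,t_{2j}]$, where $|r|\le a^{-2j}$. Hence $|r*\dot w_j(t)|\le Ca^{-2j}N_jb_j\le b_j$.
- If $i=j+1$ and $\tau\in\operatorname{supp}w_i$, then $t-\tau$ is within $\ell_j$ of $\frac34t_j$ and within $p_{j+1}/6$ of a multiple of $p_{j+1}$. Hence $\dot r(t-\tau)\le-\pi a^{-j}/p_{j+1}$, and

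$$r*\dot w_{j+1}(t)=\dot r*w_{j+1}(t)\le-\frac{\pi a^{-j}}{p_{j+1}}\,b_{j+1}N_{j+1}p_{j+2}\int\psi=-c\,2^jb_{j+1},$$

where $c=\frac\pi{16}\int\psi$.

Thus $v(t)\le2b_j-c\,2^jb_{j+1}<0$ for $j\ge j_0$, which proves the claim.

Now let $\vartheta(t)=\sum_{j,n}\tilde\psi((t-s_{jn})/p_{j+1})$. It equals $1$ where $w>0$ and vanishes outside $\bigcup U_j$. Each of its derivatives grows at most like a power of $1/t$. Moreover,

$$|v(t)|\le C\sum_{t_j\le t}N_jb_j\le C'\,2^{-(\log_2t)^2/20}=:m(t),$$

and $m$ is smooth and flat at $0$. So $g=-\vartheta v+(1-\vartheta)m$ is smooth and non-negative.

The constant $\lambda\equiv1$ solves (4.7), with $h=g\ge0$. The function $\lambda=1-w$ gives

$$h=g+v=(1-\vartheta)(v+m)\ge0,$$

and $h=0$ wherever $\lambda<1$. It is a second solution. ∎

*Part 2.* Suppose that every such $g$ has a $C^1$ solution on some interval. For small $t$ we have

$$0\le h(t)=(\dot g(0)-\dot\lambda(0))t+o(t).$$

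So $\dot\lambda(0)<0$, and hence $h=0$ for small $t$. By linearity, for every $g\in C^1[0,1]$ with $g(0)=0$, the equation $k*w=g$ has a continuous solution $w$ on some interval $[0,1/n]$.

For each $n$, the functions $g$ solvable on $[0,1/n]$ are the projection of a Banach space of pairs $(g,w)$. By Baire's theorem and the open mapping theorem, one interval $[0,\delta]$ serves all $g$. The solution is unique by Titchmarsh's convolution theorem [15]: if $k*w=0$ on $[0,\delta]$ and $k$ does not vanish near $0$, then $w=0$ on $[0,\delta]$. The closed graph theorem shows that $\dot g\mapsto w$ is bounded on $C[0,\delta]$.

We have $w(0)=\dot g(0)$. On functions that vanish at $0$, this operator therefore commutes with delays. So it is convolution with a finite measure $\rho$ on $[0,\delta)$, and $k*\rho=1$ almost everywhere. Letting $t\downarrow0$ gives $\rho(\{0\})=1$.

On a shorter interval $\rho-\delta_0$ has norm less than one, so $\rho$ has a convolution inverse, given by a Neumann series. Then $k=\rho^{-1}*1$ has bounded variation there, a contradiction. ∎

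## Appendix C. Proof of theorem 4.9

*Part 1.* Apply (4.1) with $\varepsilon=d/2$. Decrease $\delta$ so that $\|\sigma_0+J^\alpha\lambda\|_\delta\le r$ whenever $|\lambda|\le1$.

The operator $J^\alpha$ is compact from $L^\infty$ to $C$. By Schauder's theorem there are continuous solutions of

$$\lambda_n=\operatorname{sat}\big(n(H(p,\sigma_0+J^\alpha\lambda_n)+g)\big).$$

Along a subsequence, $\lambda_n$ converges weak-* and the switching functions converge uniformly. The limit solves (4.8).

For two solutions put $w=\lambda-\tilde\lambda$, $v=J^\alpha w$ and $c=\frac12\|v\|_\delta+\|g-\tilde g\|_\delta/d$. Where $v>c$, (4.1) shows that the first switching function is smaller than the second. Hence $w\le0$ almost everywhere on $\{v>c\}$. We claim that $v\le c$.

For $\alpha=1$ this is immediate, since $\dot v=w$. For $\alpha<1$, suppose that $\max v>c$. Extend $v$ and $w$ by zero to $t<0$, and convolve them with a non-negative mollifier supported in $[0,\eta]$. Let $t^\star$ maximize $v_\eta$ on $[0,\delta]$. For small $\eta$ we have $v>c$ on $[t^\star-\eta,t^\star]$, so $w_\eta(t^\star)\le0$. But $v_\eta=J^\alpha w_\eta$, and Marchaud's inversion formula gives

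$$w_\eta(t^\star)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{v_\eta(t^\star)-v_\eta(t^\star-s)}{s^{1+\alpha}}\,\mathrm ds>0.$$

This proves the claim. By symmetry $\|v\|_\delta\le c$, which is the stated estimate. Uniqueness follows because $J^\alpha$ is injective.

*Part 2.* For measurable $w$ with $|w|\le1$, put $\lambda^1=1-w_-$, $\lambda^2=1-w_+$ and $v=J^\alpha w$. Let $H^1,H^2$ be the corresponding values of $H$. By (4.1),

$$\Delta:=H^1-H^2=-d\,v+o(1)\|v\|_t\qquad(t\downarrow0).$$

Suppose that $w\Delta\ge0$ near $t=0$, and take $g=\Delta_+-H^1$. The two switching functions become $\Delta_+$ and $\Delta_-$. They are non-negative and vanish where $\lambda^1<1$ and $\lambda^2<1$, respectively. So both $\lambda^1$ and $\lambda^2$ are solutions. It remains to find such a $w$ that does not vanish near $0$.

If $d<0$, take $w=1$. If $d>0$ and $\alpha>1$, we use self-similar pulses, in the spirit of the linear counterexamples in [17]. For $0<b,\eta\le1/2$ put

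$$w=\sum_{j\ge0}(-b)^j\mathbf 1_{I_j},\qquad I_j=2^{-j}[1,1+\eta].$$

Then $v(t/2)=-b\,2^{-\alpha}v(t)$ for $t<2$. For $t\in I_0$, the terms $j=0$, $j=1$ and $j\ge2$ give

$$\Gamma(\alpha)v(t)\le\eta\big(\eta^{\alpha-1}-\tfrac12\,4^{1-\alpha}b+2^{\alpha-2}b^2\big).$$

Choose first $b$ and then $\eta$ so small that the right side is negative. Then $-v(t)\operatorname{sign}w(t)\ge c\|v\|_t$ on $I_0$, for some $c>0$. By scaling, the same inequality holds on every $I_j$. Hence $w\Delta\ge0$ for small $t$. ∎
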